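\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf Stable Hoeffding decompositions over finite sets:\\ an analytic criterion and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
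\maketitle

\begin{abstract}
An exchangeable sequence is Hoeffding decomposable when its completely degenerate $U$-statistics obey Parseval's identity. We ask when this identity holds up to a factor independent of the sample size. For de Finetti measures with a density $w$, bounded above and below, with respect to a block Dirichlet law, the answer is governed by an explicit convex domain $\Omega$ in the complexified simplex. It is necessary that $w$ and $1/w$ extend to bounded holomorphic functions on $\Omega$. This becomes sufficient if finitely many derivatives are bounded as well, and it is not sufficient by itself. In particular, a polynomial density has the property if and only if it has no zero on $\overline\Omega$. Our bound on the factor contains the theorem of El-Dakkak, Peccati and Pr\"unster [2014] as the case of two blocks and $w=1$.
\end{abstract}

\section{Introduction and framework}

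\subsection{Overview}

Let $\X=\{X_n:n\geq1\}$ be an exchangeable sequence with values in a finite set. Every symmetric statistic of $X_1,\ldots,X_n$ is a sum of $U$-statistics with completely degenerate kernels of orders $0,\ldots,n$. When the summands are always orthogonal, $\X$ is called \textit{Hoeffding decomposable}. This is the case for i.i.d.\ sequences (Hoeffding [1948]) and for P\'olya sequences (Peccati [2004]). El-Dakkak and Peccati [2008] showed that there is no other non deterministic example with two colors. With three or more colors, El-Dakkak, Peccati and Pr\"unster [2014] found a further family, modelled on an urn of Hill, Lane and Sudderth [1987].

These families have finitely many parameters. To estimate a variance, or the error made in truncating the decomposition, one needs less than orthogonality: a two-sided Parseval inequality is enough, provided that its constant does not grow with $n$. Non-orthogonal decompositions for a \emph{fixed} number of dependent variables have been studied by Stone [1994], Chastaing, Gamboa and Prieur [2012] and Il Idrissi et al.\ [2023]. Ferrere et al.\ [2026] obtain a Riesz basis adapted to such a decomposition whenever the joint density is bounded above and below. Gur, Lifshitz and Liu [2021] prove approximate Parseval identities when the dependence is weak relative to the number of variables. These results do not address the following question.

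\medskip
\noindent{\bf Problem:} {\sl Which changes of the de Finetti measure of a P\'olya or Hill--Lane--Sudderth sequence preserve its Hoeffding decomposition, up to a constant independent of the sample size?}
\medskip

Suppose that the de Finetti measure is multiplied by a density $w$ bounded above and below. The $L^2$ norms of all statistics then change by bounded factors, and one might expect every such $w$ to be admissible. However, the notion of degeneracy changes too, and the expectation fails even for quadratic polynomials. Theorem \ref{t:main} shows that, up to regularity at the boundary, the admissible densities are those which continue analytically and without zeros to the unit ball bundle of the Fisher metric on the simplex. The theorem of El-Dakkak, Peccati and Pr\"unster thereby becomes the unperturbed case of an estimate valid on an infinite-dimensional class of sequences.

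\subsection{Exchangeability}

Let $D$ be a set with $K\geq2$ elements. By de Finetti's theorem, a $D$-valued exchangeable sequence is conditionally i.i.d.\ given a random probability on $D$, its \textit{directing measure}. The law of the latter is the \textit{de Finetti measure}. We always assume that every finite word has positive probability.

For $j\in\mathbb N^m$, where $\mathbb N=\{0,1,\ldots\}$, we use the multi-index notation $|j|$, $j!$, $t^j$ and $(\alpha)_j=\prod_i\Gamma(\alpha_i+j_i)/\Gamma(\alpha_i)$. Products and squares of vectors are taken coordinatewise, and $u\cdot z=\sum_iu_iz_i$. Let $\Theta$ be the simplex of probability vectors in $\mathbb R^m$ and $\Theta^\circ$ its relative interior. For $\alpha\in(0,\infty)^m$ we write $\Dir_\alpha$ for the Dirichlet law on $\Theta$, and $A=\sum_i\alpha_i$. We need two standard facts:
\begin{align}
&\int(u\cdot\theta)^{-A}\,\Dir_\alpha(d\theta)=\prod_iu_i^{-\alpha_i},\qquad \re u_i>0,\label{e:MK}\\
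&\int|\theta-z|^r\,\Dir_{sz}(d\theta)\leq C_{m,r}\,s^{-r/2},\qquad z\in\Theta^\circ,\ r,s>0.\label{e:conc}
\end{align}
The first is the Markov--Krein identity (Carlson [1977], Cifarelli and Regazzini [1990]). The second follows from Azuma's inequality for the proportions in a P\'olya urn.

\subsection{Hoeffding decomposability and stability}

A symmetric kernel $\varphi$ on $D^k$ is \textit{completely degenerate} if $\E(\varphi(X_1,\ldots,X_k)\,|\,X_2,\ldots,X_k)=0$. Equivalently, it is orthogonal to all $U$-statistics of order $k-1$ in $X_1,\ldots,X_k$. Constants count as degenerate kernels of order $0$. A $U$-statistic of a given order determines its kernel, so by induction every symmetric statistic of $X_1,\ldots,X_n$ can be written uniquely as
\[
F_0+\cdots+F_n,\qquad F_k=\sum_{1\le i_1<\cdots<i_k\le n}\varphi_k(X_{i_1},\ldots,X_{i_k}),
\]
with completely degenerate $\varphi_k$.

\begin{definition}{\rm
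Let $\kappa(\X)\in[1,\infty]$ be the least constant $\kappa$ such that, for all $n$ and all $F_0,\ldots,F_n$ as above,
\begin{equation}\label{e:kappa}
\frac1\kappa\sum_{k=0}^n\E|F_k|^2\leq\E\Big|\sum_{k=0}^nF_k\Big|^2\leq\kappa\sum_{k=0}^n\E|F_k|^2 .
\end{equation}
We call $\X$ \textit{stably Hoeffding decomposable}, or \textit{stable}, if $\kappa(\X)<\infty$.}
\end{definition}

Thus $\X$ is Hoeffding decomposable if and only if $\kappa(\X)=1$. We allow complex kernels, which does not change $\kappa(\X)$.

\subsection{A result by El-Dakkak, Peccati and Pr\"unster}

An \textit{HLS sequence} has directing measure $\theta_1\delta_{d_1}+(1-\theta_1)\nu$, where $\theta_1$ has a Beta law, $d_1\in D$, and $\nu$ is a fixed probability with support $D\setminus\{d_1\}$. For $K\geq3$ it is neither i.i.d.\ nor P\'olya.

\begin{theorem}[El-Dakkak, Peccati and Pr\"unster, 2014]\label{t:epp}
Every HLS sequence satisfies $\kappa(\X)=1$.
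\end{theorem}

\subsection{Plan}

The main result is stated in Section \ref{s:main}. Section \ref{s:tools} translates stability into a property of a triangular operator and develops a functional calculus for it. The proof is completed in Section \ref{s:proof}.

\section{A class of stably decomposable sequences}\label{s:main}

Fix a partition of $D$ into $m\geq2$ blocks $B_1,\ldots,B_m$, probabilities $\nu_i$ with support $B_i$, a vector $\alpha\in(0,\infty)^m$, and a measurable function $w$ on $\Theta^\circ$ with $0<w_-\leq w\leq w_+<\infty$. We consider the sequence $\X$ with directing measure
\begin{equation}\label{e:model}
\theta_1\nu_1+\cdots+\theta_m\nu_m,\qquad\mbox{the law of $\theta$ being proportional to }w\,d\Dir_\alpha .
\end{equation}
For $w=1$ these are the finite-valued kernel based Dirichlet sequences of Berti et al.\ [2023]; see also Sariev and Savov [2024]. They include the P\'olya sequences ($m=K$) and the HLS sequences ($m=2$, $B_1=\{d_1\}$).

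Let $\HH=\{z\in\mathbb C^m:\sum_iz_i=1\}$, write $z=x+\ii y$, and set
\begin{equation}\label{e:omega}
\Omega=\Big\{z\in\HH:\ x\in\Theta^\circ,\ \sum_{i=1}^m\frac{y_i^2}{x_i}<1\Big\}.
\end{equation}
For $m=2$ this is the disc $|z_1-\frac12|<\frac12$. The inequality in (\ref{e:omega}) can be written as $\chi(z)<1$, where $\chi(z)=\sum_i|z_i|^2/(2x_i)$. Hence, for $z\in\HH$,
\begin{equation}\label{e:omega2}
z\in\Omega\iff\mbox{there is $p\in\Theta$ with $|z_i-p_i|<p_i$ for all $i$}.
\end{equation}
In particular $\Omega$ is a bounded convex domain of $\HH$ containing $\Theta^\circ$.

Let $\A^L$ be the algebra of holomorphic functions on $\Omega$ whose derivatives of orders $0,\ldots,L$ are bounded, and let $|f|_L$ be the largest of these bounds. We write $w\in\A^L$ if $w$ agrees almost everywhere on $\Theta^\circ$ with such a function. The extension is unique and is also denoted by $w$.

\begin{theorem}\label{t:main}
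Let $\X$ be given by (\ref{e:model}).
\begin{itemize}
\item[\bf (I)] If $w\in\A^{4m}$ and $\inf_\Omega|w|>0$, then $\X$ is stable. Moreover, there are $c,C>0$, depending only on $\alpha$, such that
\begin{equation}\label{e:quant}
\kappa(\X)\leq1+C\,|w-1|_{4m}\qquad\mbox{whenever }|w-1|_{4m}\leq c .
\end{equation}
\item[\bf (II)] If $\X$ is stable, then $w\in\A^0$ and $\inf_\Omega|w|>0$.
\item[\bf (III)] The converse of {\rm (II)} is false: for $m=2$ and $\alpha=(\frac12,\frac12)$ there is a density $w\in\A^0$ with $\inf_\Omega|w|>0$ for which $\X$ is not stable.
\end{itemize}
\end{theorem}

Taking $w=1$ in (\ref{e:quant}) gives Theorem \ref{t:epp}, which is not used in the proof. That case needs only the algebra of Section \ref{ss:frame}, and our contribution concerns non-constant $w$. Parts (I) and (II) give the following exact criterion, which does not involve $\alpha$.

\begin{corollary}\label{c:poly}
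Suppose that $w\in\A^{4m}$, for instance that $w$ is a polynomial. Then $\X$ is stable if and only if $w$ has no zero on $\overline\Omega$.
\end{corollary}

\begin{example}{\rm
(a) For $m=2$ and $w=1+c(2\theta_1-1)^2$ with $c>-1$, the sequence is stable if and only if $c<1$.

(b) Mix two HLS sequences with the same $\nu$, using any positive weights. If their Beta parameters are $(\alpha_1+1,\alpha_2)$ and $(\alpha_1,\alpha_2+1)$, the mixture is stable, because $w=az_1+bz_2$ has positive real part on $\overline\Omega$. If they are $(\alpha_1+2,\alpha_2)$ and $(\alpha_1,\alpha_2+2)$, it is not, because $w=az_1^2+bz_2^2$ has a zero on $\partial\Omega$.

(c) The density $w=e^P$ gives a stable sequence for every real polynomial $P$, while a density with no real-analytic version never does. So stable and unstable sequences are both dense in the class (\ref{e:model}), in total variation.}
\end{example}

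\begin{remark}{\rm
By (III), the hypothesis in (I) cannot be lowered to $w\in\A^0$. We do not determine the least regularity that suffices, and $4m$ is not claimed to be optimal. Nor do we treat de Finetti measures outside the class (\ref{e:model}).}
\end{remark}

\section{An operator description of stability}\label{s:tools}

\subsection{Framework}\label{ss:frame}

We begin with the case where the blocks are the singletons of $D=\{1,\ldots,m\}$, and write $\kappa(\alpha,w)$ for the corresponding constant. Identify a symmetric kernel $\varphi$ of order $n$ with the homogeneous polynomial
\[
f(t)=\sum_{x\in D^n}\varphi(x)\,t_{x_1}\cdots t_{x_n}=\sum_{|j|=n}f_jt^j .
\]
By restriction, these polynomials are in turn identified with the space $\PP_n$ of polynomial functions of degree at most $n$ on $\HH$. The inclusion $\PP_k\subset\PP_n$ is multiplication by $\sigma^{n-k}$, where $\sigma=t_1+\cdots+t_m$. It sends a kernel to its $U$-statistic divided by $\binom nk$. Up to the normalization of $w$, the second moment of $\varphi(X_1,\ldots,X_n)$ is
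\begin{equation}\label{e:norm}
\|f\|_{n,w}^2=\sum_{|j|=n}|f_j|^2\,\frac{j!\,(\alpha)_j}{n!\,(A)_n}\,w_j,\qquad w_j:=\int w\,d\Dir_{\alpha+j}\in[w_-,w_+].
\end{equation}
By the law of large numbers for $U$-statistics, $\|f\|_{n,w}^2\to\int|f|^2w\,d\Dir_\alpha$ for a fixed polynomial $f$. We put $\|f\|_n=\|f\|_{n,1}$. Norms and inner products without subscript, including operator norms, refer to $L^2(\Dir_\alpha)$.

We recall the structure of the case $w=1$, which is that of the multivariate Hahn and Jacobi polynomials (see Dunkl and Xu [2014], and Peccati [2004] for its probabilistic form). For the inner product $[f,g]=\sum f_j\bar g_j\,j!(\alpha)_j$, the adjoint of multiplication by $t_i$ is $\Delta_i=t_i\partial_i^2+\alpha_i\partial_i$. Let $\Delta=\sum_i\Delta_i$, and let $H_k$ be its kernel in degree $k$, so that $\PP_k=H_k\oplus\PP_{k-1}$. In degree $k$ one has $\Delta\sigma-\sigma\Delta=2k+A$, whence
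\begin{equation}\label{e:sl2}
\Delta(\sigma^r\psi)=r(2k+A+r-1)\,\sigma^{r-1}\psi,\qquad\psi\in H_k .
\end{equation}
It follows that $\PP_n=H_0\oplus\cdots\oplus H_n$ is orthogonal for $\|\cdot\|_n$, and that $[\sigma^r\psi,\sigma^r\psi]=r!\,(2k+A)_r[\psi,\psi]$. Letting $n\to\infty$, we see that the $H_k$ are orthogonal in $L^2(\Dir_\alpha)$ and that, for $\psi\in H_k$,
\begin{equation}\label{e:b}
\|\psi\|^2=\frac{[\psi,\psi]}{(A)_{2k}},\qquad\|\psi\|_n=b_{n,k}\|\psi\|,\qquad b_{n,k}^2=\prod_{i=0}^{k-1}\frac{n+A+i}{n-i}.
\end{equation}
Let $\Pi_k$ be the orthogonal projection onto $H_k$.

Define a linear operator $S$ on $\PP=\bigcup_n\PP_n$ by
\[
S\psi=\sum_{|j|=k}\frac{\psi_j}{w_j}\,t^j,\qquad\psi=\sum_{|j|=k}\psi_jt^j\in H_k .
\]
By (\ref{e:norm}), the completely degenerate kernels of order $k$ are the elements of $SH_k$. Division by the likelihood is also how degenerate kernels are described in El-Dakkak, Peccati and Pr\"unster [2014] and in Ferrere et al.\ [2026].

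Call an operator $T$ on $\PP$ \textit{triangular} if it preserves every $\PP_n$, and set
\[
\tn T=\sum_{r\geq0}\ \sup_{k\geq r}\|\Pi_{k-r}T\Pi_k\| .
\]
The triangular operators with $\tn T<\infty$ form a Banach algebra.

\begin{lemma}\label{l:S}
The operator $S$ has a triangular inverse, and
\[
\kappa(\alpha,w)\leq\frac{w_+}{w_-}\,\tn{S}^2\,\tn{S^{-1}}^2 .
\]
Conversely, if $\kappa(\alpha,w)<\infty$, then $S$ and $S^{-1}$ are bounded for $\|\cdot\|$.
\end{lemma}

\begin{proof}
On $H_k$, the map $\Pi_kS$ is the compression of an operator that is self-adjoint for $\|\cdot\|_k$ and has eigenvalues $1/w_j$. By (\ref{e:b}),
\begin{equation}\label{e:diag}
\|\psi\|/w_+\leq\|\Pi_kS\psi\|\leq\|\psi\|/w_-,\qquad\psi\in H_k .
\end{equation}
Hence $S\PP_n=\PP_n$. Since $b_{n,k}$ increases with $k$, the norm of a triangular $T$ on $(\PP_n,\|\cdot\|_n)$ is at most $\tn T$. So for $\psi^{(k)}\in H_k$, both $\|\sum_kS\psi^{(k)}\|_{n,w}^2$ and $\sum_k\|S\psi^{(k)}\|_{n,w}^2$ lie between $w_-\tn{S^{-1}}^{-2}$ and $w_+\tn S^2$ times $\sum_k\|\psi^{(k)}\|_n^2$. This proves the inequality.

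Suppose that $\kappa(\alpha,w)<\infty$. Letting $n\to\infty$ in (\ref{e:kappa}), we find that $\|\sum_kS\psi^{(k)}\|^2$ and $\sum_k\|S\psi^{(k)}\|^2$ are comparable within the factor $\kappa'=\kappa(\alpha,w)w_+/w_-$. For $\psi\in H_k$ we have $\Pi_kS\psi-S\psi\in\PP_{k-1}=S\PP_{k-1}$, and therefore $\|S\psi\|^2\leq\kappa'\|\Pi_kS\psi\|^2$. By (\ref{e:diag}), $\|S\psi\|$ is comparable to $\|\psi\|$ uniformly in $k$. The converse follows.
\end{proof}

General blocks reduce to singletons, at the price of shifting $\alpha$.

\begin{lemma}\label{l:blocks}
For the sequence (\ref{e:model}), $\kappa(\alpha,w)\leq\kappa(\X)\leq\sup_{h\in\mathbb N^m}\kappa(\alpha+h,w)$.
\end{lemma}

\begin{proof}
Complete $\mathbf 1_{B_i}$ to an orthonormal basis of $L^2(\nu_i)$, and extend its elements by zero outside $B_i$. Attach the variable $t_i$ to $\mathbf 1_{B_i}$, and variables $v_1,\ldots,v_{K-m}$ to the other basis functions. Let a monomial $t^jv^e$ of degree $n$ stand for the symmetrization of the corresponding tensor product.

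Given $\theta$, the basis functions are orthogonal, and those of block $i$ have squared norm $\theta_i$. Hence the monomials of degree $n$ are orthogonal, with second moments $j!\,e!\,\E(\theta^{j+h})/n!$, where $h_i$ counts the factors of $v^e$ from block $i$. Forming a $U$-statistic is still multiplication by a power of $\sigma$, because $\sum_i\mathbf 1_{B_i}=1$. The statistics, the degenerate kernels and their $U$-statistics therefore all split orthogonally according to $e$. The summand indexed by $e$ is, up to a constant factor in the norm, the singleton model with parameters $(\alpha+h,w)$ and sample size $n-|e|$. The summand $e=0$ has $h=0$.
\end{proof}

\subsection{Two technical lemmas}

Let $Z^k=(Z_1^k,\ldots,Z_m^k)$ be the commuting operators on $\PP_k$ given, on homogeneous polynomials of degree $k$, by
\[
Z_i^k=\frac{t_i\partial_i+\alpha_i}{k+A}.
\]
The monomial $t^j$ has the joint eigenvalue $(\alpha+j)/(k+A)\in\Theta^\circ$, so $f(Z^k)$ is defined for any function $f$ on $\Theta^\circ$. In terms of the Dirichlet averages $M_sf(z)=\int f\,d\Dir_{sz}$,
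\begin{equation}\label{e:SZ}
S\Pi_k=\Big(\frac1{M_{k+A}w}\Big)(Z^k)\,\Pi_k .
\end{equation}
The $Z_i^k$ are not self-adjoint in $L^2(\Dir_\alpha)$, and the domain $\Omega$ enters through their numerical range.

\begin{lemma}\label{l:Z}
{\rm (a)} If $f\in\PP_k$ and $\|f\|=1$, then $(\langle Z_i^kf,f\rangle)_{i\leq m}\in\Omega$. In particular $\|Z_i^k\|\leq4$.

{\rm (b)} For $l\leq k$ and $f\in\PP_l$, $\|(Z_i^k-Z_i^l)f\|\leq5\frac{k-l}{k+A}\|f\|$.

{\rm (c)} $\Pi_rZ_i^k\Pi_l=0$ whenever $r,l\leq k$ and $|r-l|>1$.
\end{lemma}

\begin{proof}
(a) On homogeneous polynomials of degree $k$, the inner product of $L^2(\Dir_\alpha)$ is that of the measure $\mu=c\prod_it_i^{\alpha_i-1}e^{-t_i}dt_i$ on $(0,\infty)^m$, for a suitable $c$. Put $s=k+A$ and $x_i+\ii y_i=\langle Z_i^kf,f\rangle$; these numbers sum to $1$. Let
\[
\tau_i=\int t_i|f|^2d\mu,\qquad\varepsilon_i=\int t_i\big|\partial_if-\tfrac12f\big|^2d\mu .
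\]
Integration by parts gives $2sx_i=\tau_i+\alpha_i$, so $x_i>0$ and $\sum_i\tau_i=2k+A$. Since $sy_i$ is the imaginary part of $\int t_i(\partial_if-\frac12f)\bar f\,d\mu$, we have $s^2y_i^2\leq\tau_i\varepsilon_i\leq2sx_i\varepsilon_i$.

The Laguerre operator $\sum_it_i\partial_i-\Delta$ is symmetric in $L^2(\mu)$ and has eigenvalues $0,\ldots,k$ on polynomials in $t$ of degree at most $k$. Its quadratic form is $\sum_i\int t_i|\partial_if|^2d\mu$, which is therefore at most $k$. By Euler's relation, $\sum_i\varepsilon_i\leq k-k+(2k+A)/4$. Hence
\[
\sum_i\frac{y_i^2}{x_i}\leq\frac{2k+A}{2k+2A}<1 .
\]
The norm bound holds because $|z_i|<2$ on $\Omega$ and the norm is at most twice the numerical radius.

(b) Let $l<k$. Differentiating $\sigma^{k-l}f$ gives
\begin{equation}\label{e:Zkl}
(Z_i^k-Z_i^l)f=\frac{k-l}{k+A}\,(\theta_if-Z_i^lf).
\end{equation}

(c) For $\psi\in H_l$ we have $\Delta(t_i\partial_i\psi)=\Delta_i\psi\in H_{l-1}$. By (\ref{e:sl2}),
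\begin{equation}\label{e:lower}
Z_i^l\psi-\frac{\Delta_i\psi}{(l+A)(2l-2+A)}\in H_l,\qquad l\geq1.
\end{equation}
Multiplication by $\theta_i$ is symmetric and raises the degree by at most one, so it maps $H_l$ into $H_{l-1}+H_l+H_{l+1}$. Now use (\ref{e:Zkl}).
\end{proof}

The second lemma will allow us to continue $M_sf$ to $\Omega$.

\begin{lemma}\label{l:log}
If $v\in\mathbb C^m$ and $\re(v\cdot z)\geq0$ on $\Omega$, then $\re\sum_iz_i\log(1+v_i)\geq0$ on $\Omega$.
\end{lemma}

\begin{proof}
We first show that the hypothesis is equivalent to
\begin{equation}\label{e:dual}
\mbox{there is $b\in\mathbb C$ with $|v_i-b|\leq\re v_i$ for all $i$.}
\end{equation}
If (\ref{e:dual}) holds and $p$ is as in (\ref{e:omega2}), then $v\cdot z=\sum p_iv_i+\sum(z_i-p_i)(v_i-b)$ has non-negative real part.

Conversely, assume the hypothesis. The vertices of $\Theta$ lie in $\overline\Omega$, so $\re v_i\geq0$. Let $b$ minimize $\max_i(|v_i-b|-\re v_i)$, and suppose that the minimum $\eta$ is positive. For the indices attaining the maximum, $\omega_i=(v_i-b)/|v_i-b|$ is well defined. By optimality, $\sum p_i\omega_i=0$ for a probability vector $p$ carried by these indices. Put $z_i=p_i(1-\bar\omega_i)$ for them and $z_i=0$ for the others. Then $z\in\overline\Omega$ by (\ref{e:omega2}), and $\re(v\cdot z)=-\eta<0$, a contradiction.

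Now take $b$ as in (\ref{e:dual}), and note that $\re b\geq0$. For $0<\tau\leq1$ and $u=1+\tau v_i$,
\[
\Big|\frac{v_i}{1+\tau v_i}-\frac b{1+\tau b}\Big|\leq\frac{\re v_i}{|u|}\leq\frac1\tau\Big(1-\frac1{|u|}\Big)\leq\re\frac{v_i}{1+\tau v_i}.
\]
Integrating over $\tau$ shows that the vector $(\log(1+v_i))_i$ satisfies (\ref{e:dual}), with $\log(1+b)$ in place of $b$.
\end{proof}

\subsection{The functional calculus}

\begin{proposition}\label{p:calc}
Let $N=2m+1$. The following hold with a constant $C$ depending only on $m$.

{\rm (a)} For $f\in\A^N$ and $r,l\leq k$, $\|\Pi_rf(Z^k)\Pi_l\|\leq C(1+|r-l|)^{-2}|f|_N$.

{\rm (b)} For $f\in\A^N$ and $l\leq k$, $\|(f(Z^k)-f(Z^l))\Pi_l\|\leq C\frac{k-l}{k+A}|f|_N$.

{\rm (c)} For $f\in\A^{4m}$ and $s\geq4m$, we have $M_sf\in\A^N$ and $|M_sf|_N\leq C|f|_{4m}$. Moreover $|M_sf-f|_N\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
Let $d=m-1$. For $0<\delta\leq1$ let $\Omega_\delta$ be the open $\delta$-neighborhood of $\Omega$ in $\HH$. In Steps 1--3, $f$ is holomorphic on $\Omega_\delta$ and $|f|\leq1$ there.

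\smallskip\noindent\textit{Step 1: an integral representation.}
Mollify the distance to $\Omega$ at scale $\delta/8$. This gives a smooth convex function $\varrho$ on $\HH$, within $\delta/8$ of that distance, with $|\nabla\varrho|\leq1$ and $|\nabla^2\varrho|\leq C/\delta$. The domain $V=\{\varrho<3\delta/4\}$ is smooth and convex, and $\Omega\subset V\Subset\Omega_\delta$. In affine coordinates on $\HH$, the Cauchy--Leray formula for convex domains (Range [1986], Chapter IV) states that
\[
f(z)=\frac1{(2\pi\ii)^d}\int_{\partial V}f(\zeta)\,\frac{\partial\varrho\wedge(\bar\partial\partial\varrho)^{d-1}}{\big(\sum_i\frac{\partial\varrho}{\partial\zeta_i}(\zeta)(\zeta_i-z_i)\big)^d},\qquad z\in V.
\]
For $z\in\Omega$, twice the real part of the sum in the denominator is at least $\varrho(\zeta)-\varrho(z)\geq\delta/2$, by convexity. The area of $\partial V$ is bounded, and every affine function on $\HH$ has the form $u\cdot z$. Hence
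\begin{equation}\label{e:leray}
f(z)=\int(u\cdot z)^{-d}\,\mu_f(du),\qquad z\in\Omega,
\end{equation}
where the complex measure $\mu_f$ has total variation at most $C\delta^{-d}$ and is carried by vectors $u$ with $|u|\leq C$ and $\re(u\cdot z)\geq\delta/2$ on $\Omega$.

\smallskip\noindent\textit{Step 2: operator estimates.}
We use the conjugation argument of Combes and Thomas [1973]. Let $W=\sum_{l\le k}e^{\pm c\delta l}\Pi_l$. By Lemma \ref{l:Z}(a) and (c), $\|WZ_i^kW^{-1}-Z_i^k\|\leq Cc\delta$. For $c$ small, the numerical range of $W(u\cdot Z^k)W^{-1}$ thus lies in the half-plane $\re\geq\delta/4$, and the inverse of this operator has norm at most $4/\delta$. By (\ref{e:leray}),
\begin{equation}\label{e:da}
\|\Pi_rf(Z^k)\Pi_l\|\leq C\delta^{-2d}e^{-c\delta|r-l|}\leq C\delta^{-2m}(1+|r-l|)^{-2}.
\end{equation}
On $\PP_l$ we have $(u\cdot Z^k)^{-1}-(u\cdot Z^l)^{-1}=(u\cdot Z^k)^{-1}(u\cdot Z^l-u\cdot Z^k)(u\cdot Z^l)^{-1}$. Telescoping the $d$-th powers and using Lemma \ref{l:Z}(b), we get
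\begin{equation}\label{e:db}
\|(f(Z^k)-f(Z^l))\Pi_l\|\leq C\delta^{-2m}\,\frac{k-l}{k+A}.
\end{equation}

\smallskip\noindent\textit{Step 3: Dirichlet averages.}
For $\re\ell>0$, $\int_0^\infty\tau^{d-1}(1+\tau\ell)^{-s}d\tau=B(d,s-d)\,\ell^{-d}$. Together with (\ref{e:MK}) and (\ref{e:leray}), this gives for $z\in\Theta^\circ$
\begin{equation}\label{e:Ms}
M_sf(z)=\frac1{B(d,s-d)}\int\!\!\int_0^\infty\tau^{d-1}\exp\Big(-s\sum_iz_i\log(1+\tau u_i)\Big)\,d\tau\,\mu_f(du).
\end{equation}
Put $\epsilon=\delta/2$. Lemma \ref{l:log}, applied to $v_i=\tau(u_i-\epsilon)/(1+\tau\epsilon)$, shows that
\[
\re\sum_iz_i\log(1+\tau u_i)\geq\log(1+\tau\epsilon),\qquad z\in\Omega .
\]
Since $\re u_i\geq\epsilon$, differentiation in $\tau$ gives $|\log(1+\tau u_i)|\leq|u_i|\epsilon^{-1}\log(1+\tau\epsilon)$. So on $\Omega_{c\delta}$, with $c$ small, the last display holds with the right side halved. Thus (\ref{e:Ms}) continues $M_sf$ to $\Omega_{c\delta}$, where
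\[
|M_sf|\leq C\delta^{-2d}\,\frac{B(d,s/2-d)}{B(d,s-d)}\leq C\,3^d\delta^{-2d}.
\]
By Cauchy's estimates,
\begin{equation}\label{e:dc}
|M_sf|_N\leq C\delta^{-2d-N}=C\delta^{-(4m-1)}.
\end{equation}
For a monomial, $M_s\theta^j=(sz)_j/(s)_{|j|}\to z^j$ coefficientwise. By the Oka--Weil theorem, a function holomorphic near a compact convex set is a uniform limit of polynomials on it. We apply this on the closure of $\Omega_{\delta/2}$ and use (\ref{e:dc}), to conclude that $|M_sf-f|_N\to0$.

\smallskip\noindent\textit{Step 4: passage to $\A^L$.}
Fix a ball in $\Omega$ with center $z_0$ and radius $r_0$. By convexity, $h_\delta(z)=(r_0z+\delta z_0)/(r_0+\delta)$ maps $\Omega_\delta$ into $\Omega$, and it moves points by at most $C\delta$. For $f\in\A^L$, let $f^\delta(z)$ be the value at $z$ of the Taylor polynomial of $f$ of degree $L-1$ at $h_\delta(z)$. Then $f^\delta$ is holomorphic on $\Omega_\delta$, and $f^\delta\to f$ uniformly on $\Omega$ as $\delta\to0$.

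The derivative of that Taylor polynomial with respect to its base point $b$ is $O(|f|_L|z-b|^{L-1})$. Hence $|f^\delta-f^{2\delta}|\leq C\delta^L|f|_L$ on $\Omega_\delta$. So $f=\sum_{q\geq0}f_{(q)}$, with $f_{(q)}$ holomorphic and bounded by $C2^{-qL}|f|_L$ on $\Omega_{2^{-q}}$. Summing (\ref{e:da}) and (\ref{e:db}) with $L=N$ proves (a) and (b). Summing (\ref{e:dc}) with $L=4m$ proves (c), the limit following by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Proof of (I)}

Denote the given parameter by $\alpha^0$. By Lemmas \ref{l:S} and \ref{l:blocks}, it suffices to bound $\tn{S}$ and $\tn{S^{-1}}$ uniformly over $\alpha\in\alpha^0+\mathbb N^m$. Note that, for each $L$, only finitely many pairs $(\alpha,k)$ have $k+A<L$.

Let $g=1/w$ and $g_s=1/M_sw$. By Proposition \ref{p:calc}(c), $g_s\in\A^N$ for large $s$, and $|g_s-g|_N\to0$. By (\ref{e:SZ}) and Proposition \ref{p:calc}(a),
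\begin{equation}\label{e:decay}
\|\Pi_lS\Pi_k\|\leq C(1+k-l)^{-2},\qquad l\leq k,
\end{equation}
first for large $k+A$ and then, after enlarging $C$, for all $(\alpha,k)$. This bounds $\tn S$.

Define an approximate inverse $T$ by $T\Pi_k=w(Z^k)\Pi_k$, and let $R=ST-I$. The operator $T$ satisfies (\ref{e:decay}), and hence so does $R$. Since $g(Z^k)w(Z^k)=I$ on $\PP_k$,
\[
R\Pi_k=\sum_{l\leq k}\big(S-g(Z^k)\big)\Pi_l\ \Pi_lT\Pi_k .
\]
The norms $\|(S-g(Z^k))\Pi_l\|$ are uniformly bounded. For large $l+A$ they are at most $C(|g_{l+A}-g|_N+\frac{k-l}{k+A})$, by Proposition \ref{p:calc}(a) and (b). By dominated convergence in the index $k-l$, $\|R\Pi_k\|\to0$ as $k+A\to\infty$.

Combining this with (\ref{e:decay}) for $R$, we can choose $L$, independent of $\alpha$, such that $P=\sum_{k+A\geq L}\Pi_k$ satisfies $\tn{RP}\leq\frac12$. Now
\[
S\big(TP+S^{-1}(I-P)\big)=I+RP,
\]
so $\tn{S^{-1}}\leq2\tn T+2\tn{S^{-1}(I-P)}$. The last term is finite, and it vanishes for all but finitely many $\alpha$. Thus $\X$ is stable.

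Finally, let $\eta=|w-1|_{4m}$ be small. Since $M_s1=1$, Proposition \ref{p:calc}(c) gives $|g_s-1|_N\leq C\eta$ for all $s\geq4m$. For the finitely many pairs with $k+A<4m$, we use $|1/w_j-1|\leq2\eta$. Hence $\tn{S-I}\leq C\eta$, with $C$ depending only on $\alpha^0$. A Neumann series and Lemmas \ref{l:S} and \ref{l:blocks}, with $w_\pm=1\pm\eta$, give (\ref{e:quant}).

\subsection{Proof of (II)}

By Lemmas \ref{l:S} and \ref{l:blocks}, $S$ and $S^{-1}$ are bounded for $\|\cdot\|$. Constants may now depend on $\alpha$ and $w$. We test $S$ on the analogues of the highest weight spherical harmonics. Call $a\in\mathbb C^m$ \textit{admissible} if $\sum_ia_i=0$ and $p=(|a_1|,\ldots,|a_m|)\in\Theta^\circ$. Put
\[
Q_k(t)=\sum_{|j|=k}\frac{t^j}{j!\,(\alpha)_j},\qquad\psi_{k,a}(t)=Q_k(at).
\]
Then $\Delta_i\psi_{k,a}=a_i\psi_{k-1,a}$, so $\psi_{k,a}\in H_k$. By (\ref{e:b}), $\|\psi_{k,a}\|^2=Q_k(p^2)/(A)_{2k}$.

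\smallskip\noindent\textit{Step 1: asymptotics on the simplex.}
For $x\in\Theta^\circ$ and $|j|=k$,
\[
\frac{x^{2j}}{j!\,(\alpha)_j}=\frac{4^k}{(2k)!}\cdot\frac{(2k)!\,x^{2j}}{(2j)!}\cdot\prod_i\frac{(1/2)_{j_i}}{(\alpha_i)_{j_i}}.
\]
The middle factor is the probability that a multinomial vector with parameters $(2k,x)$ equals $2j$. All coordinates of this vector are even with probability tending to $2^{1-m}$. The last factor is bounded by a power of $k$, and is asymptotic to a constant times $\prod_ij_i^{1/2-\alpha_i}$ when all $j_i\to\infty$. Multinomial concentration therefore gives, locally uniformly in $x$,
\begin{equation}\label{e:Q}
Q_k(x^2)\sim c_k\prod_ix_i^{1/2-\alpha_i},\qquad c_k=C_\alpha\frac{4^kk^{m/2-A}}{(2k)!}.
\end{equation}
It also shows that the probabilities $\lambda_{k,x}(j)=x^{2j}/(j!(\alpha)_jQ_k(x^2))$ satisfy
\begin{equation}\label{e:mom}
\sum_j\lambda_{k,x}(j)\,|j/k-x|^r=O(k^{-r/2}),\qquad r>0.
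\end{equation}
Since $(A)_{2k}\asymp(2k)!\,k^{A-1}$, we obtain, locally uniformly in admissible $a$,
\begin{equation}\label{e:psinorm}
\|\psi_{k,a}\|^2\asymp4^{-k}c_k^2\,k^{1-m/2},\qquad\|\psi_{k-1,a}\|\sim2k^2\|\psi_{k,a}\| .
\end{equation}

Consider the homogeneous polynomials
\[
J_k(z)=\frac1{c_k}\sum_{|j|=k}\frac{z^{2j}}{j!\,(\alpha)_j\,w_j}.
\]
Let $x\in\Theta^\circ$ be a Lebesgue point of $w$. If $|j/k-x|=O(k^{-1/2})$, then the density of $\Dir_{\alpha+j}$ is $O(k^{(m-1)/2})$ by Stirling's formula. With (\ref{e:conc}) and the boundedness of $w$, this gives $w_j\to w(x)$ uniformly in such $j$. By (\ref{e:Q}) and (\ref{e:mom}),
\begin{equation}\label{e:Jlim}
J_k(x)\to\frac1{w(x)}\prod_ix_i^{1/2-\alpha_i}\qquad\mbox{for almost every }x\in\Theta^\circ .
\end{equation}

\smallskip\noindent\textit{Step 2: an estimate on analytic discs.}
Let $U$ be a real orthogonal matrix with columns $u_1,\ldots,u_m$. Suppose that $\xi=u_1+\ii u_2$ has no zero coordinate, and let $\mathcal U$ be a compact neighborhood of $U$ in which this remains true. Then $a=\xi^2/2$ is admissible, with $p=\xi\bar\xi/2$. For $v\in\mathbb R^{m-2}$ and $\zeta\in\mathbb C$, put
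\[
\eta=\sum_lv_lu_{l+2},\qquad\Phi(U,v,\zeta)=p+\zeta^2a+\zeta\,\xi\eta\in\HH .
\]
When $m=2$ there is no variable $v$, and $\eta=0$.

The law $\Dir_\alpha$ is the image, under $\omega\mapsto\omega^2$, of a measure on the unit sphere of $\mathbb R^m$ with density proportional to $W(\omega)=\prod_i|\omega_i|^{2\alpha_i-1}$. On the sphere we use the coordinates
\[
\omega=\frac{\re(\zeta\xi)+\eta}{\sqrt{1+|v|^2}},\qquad|\zeta|=1,
\]
in which surface measure is $(1+|v|^2)^{-m/2}|d\zeta|\,dv$. Since $\xi\omega=\bar\zeta\,\Phi/\sqrt{1+|v|^2}$,
\[
|S\psi_{k,a}(\omega^2)|=2^{-k}c_k|J_k(\xi\omega)|=2^{-k}c_k(1+|v|^2)^{-k}|J_k(\Phi)| .
\]
The ball $|v|\leq k^{-1/2}$ has volume of order $k^{1-m/2}$. By (\ref{e:psinorm}) and the boundedness of $S$, the average over this ball of $\oint|J_k(\Phi)|^2W(\omega)|d\zeta|$ is bounded, uniformly in $k$ and on $\mathcal U$.

Up to the common factor $(1+|v|^2)^{-1/2}$, the coordinates of $\omega$ are $|\xi_i|\cos(\arg\zeta+\arg\xi_i)+\eta_i$. For large $k$ their zeros are uniformly simple, so $\oint W^{-\epsilon}|d\zeta|\leq C$ for some $\epsilon>0$. With $q=2\epsilon/(1+\epsilon)$, H\"older's inequality gives
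\[
\oint|J_k(\Phi)|^q|d\zeta|\leq C\Big(1+\oint|J_k(\Phi)|^2W|d\zeta|\Big).
\]
The function $|J_k(\Phi)|^q$ is subharmonic in $\zeta$, so its circular means increase with the radius. Integrating over $\mathcal U$ with Haar measure, we find points $v^{(k)}\to0$ such that
\begin{equation}\label{e:area}
\int_{\mathcal U}\int_{|\zeta|<1}|J_k(\Phi(U,v^{(k)},\zeta))|^q\,d^2\zeta\,dU\leq C .
\end{equation}

\smallskip\noindent\textit{Step 3: continuation of $1/w$.}
Call a point of $\Omega$ \textit{good} if $(J_k)$ is uniformly bounded near it. Let $\Phi_0(U,\zeta)=p+\zeta^2a$. If $\Phi_0$ is a submersion into $\HH$ at $(U,\zeta)$, with $U$ as in Step 2 and $|\zeta|<1$, then $\Phi_0(U,\zeta)$ is good. Indeed, $\Phi(\cdot,v^{(k)},\cdot)\to\Phi_0$ in $C^1$. By the implicit function theorem and (\ref{e:area}), the integrals of $|J_k|^q$ over a fixed ball around that point are bounded, and the sub-mean inequality applies.

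We claim that every point is good. If $m=2$, then $\zeta\mapsto\Phi_0(U,\zeta)$ is a local diffeomorphism of the punctured unit disc onto $\Omega$ minus its center. The claim then follows from the maximum principle.

Let $m\geq3$, and let $\Sigma=\{z\in\HH:x\in\Theta^\circ,\ \chi(z)=1\}$, a smooth real hypersurface. When $u_1$ has positive coordinates, $\Phi_0(U,1)=u_1^2+\ii u_1u_2\in\Sigma$. Near each point of $\Sigma$ this map has a smooth section, with $u_1=\sqrt x$ and $u_2=y/\sqrt x$. Furthermore, $z=\Phi_0(U,\zeta)$ satisfies $|z_i-p_i|=|\zeta|^2p_i$, so that
\[
\chi(z)-1=(|\zeta|^4-1)\sum_i\frac{p_i^2}{2x_i}.
\]
Thus the radial derivative in $\zeta$ is transversal to $\Sigma$, and $\Phi_0$ is a submersion near $(U,1)$ for $U$ in the section. The same formula shows that the nearby points of $\Omega$ come from $|\zeta|<1$. So all points of $\Omega$ in some neighborhood of $\Sigma$ are good.

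Fix $c>0$. On the compact set $\{z\in\overline\Omega:|z_1\cdots z_m|\geq c\}$ we have $x_i\geq|z_i|^2/2>0$. Hence, for $r<1$ close to $1$, its part where $\chi=r$ is a compact set of good points, and $(J_k)$ is uniformly bounded there. The level sets of $z_1\cdots z_m$ in $\HH$ are complex varieties without isolated points, because $m\geq3$. The maximum principle on them extends the bound to $\{z\in\Omega:\chi(z)<r,\ |z_1\cdots z_m|>c\}$. These sets exhaust $\Omega$, which proves the claim.

By Montel's theorem and (\ref{e:Jlim}), $1/w$ agrees almost everywhere on $\Theta^\circ$ with a holomorphic function $g$ on $\Omega$. We may assume that $w=1/g$ on $\Theta^\circ$.

\smallskip\noindent\textit{Step 4: the matrix of $S$ on the test functions.}
Fix an admissible $a$, and put $e_k=\psi_{k,a}/\|\psi_{k,a}\|$. By (\ref{e:omega2}), $G(\zeta)=g(p+\zeta a)=\sum_rG_r\zeta^r$ is holomorphic in the unit disc. We show that, for each fixed $r$,
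\begin{equation}\label{e:toep}
\|\Pi_{k-r}Se_k-G_re_{k-r}\|\to0,\qquad k\to\infty .
\end{equation}
For any function $f$ on $\Theta^\circ$, (\ref{e:norm}) and (\ref{e:b}) give
\begin{equation}\label{e:crude}
\|\Pi_{k-r}f(Z^k)e_k\|^2\leq\frac{\|f(Z^k)e_k\|_k^2}{b_{k,k-r}^2}\leq(2k+A)^r\sum_j\lambda_{k,p}(j)\,\Big|f\Big(\frac{\alpha+j}{k+A}\Big)\Big|^2 .
\end{equation}
Taking $r=0$ and $f=z_i-p_i$, we get $\Pi_kZ_i^ke_k=p_ie_k+o(1)$ from (\ref{e:mom}). By (\ref{e:lower}) and (\ref{e:psinorm}), the remaining part of $Z_i^ke_k$ is $a_ie_{k-1}+o(1)$. By Lemma \ref{l:Z}(b),
\[
Z_i^ke_{k-r}=p_ie_{k-r}+a_ie_{k-r-1}+o(1)
\]
for each fixed $r$. The $Z_i^k$ are uniformly bounded, so for a polynomial $f$ with $f(p+\zeta a)=\sum_r\phi_r\zeta^r$,
\begin{equation}\label{e:polytoep}
f(Z^k)e_k=\sum_r\phi_re_{k-r}+o(1).
\end{equation}

Now fix $r$. Let $P$ be the Taylor polynomial of $w$ of degree $r$ at $p$, and let $q_k$ be that of $1/M_{k+A}P$. The coefficients of $q_k$ converge to those of the Taylor polynomial of $g$. Since $w$ is bounded, $w-P=O(|\theta-p|^{r+1})$ on all of $\Theta^\circ$. By (\ref{e:conc}), and because $M_{k+A}w\geq w_-$,
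\[
\frac1{M_{k+A}w(z)}=q_k(z)+O\big((|z-p|+k^{-1/2})^{r+1}\big)\qquad\mbox{uniformly on }\Theta^\circ .
\]
By (\ref{e:crude}) and (\ref{e:mom}), the remainder contributes $O(k^{-1/2})$ to $\Pi_{k-r}Se_k$. So (\ref{e:toep}) follows from (\ref{e:SZ}) and (\ref{e:polytoep}).

\smallskip\noindent\textit{Step 5: two-sided bounds.}
Let $C_0=\max(\|S\|,\|S^{-1}\|)$, fix $L$, and put $\Pi=\Pi_k+\cdots+\Pi_{k-L}$. By triangularity, $\Pi S$ and $\Pi S^{-1}$ are inverse to each other on the range of $\Pi$. Hence $\|f\|/C_0\leq\|\Pi Sf\|\leq C_0\|f\|$ there. Apply this to combinations of $e_k,\ldots,e_{k-L}$ and let $k\to\infty$. By (\ref{e:toep}), multiplication by $G$ on power series modulo $\zeta^{L+1}$, with the $\ell^2$ norm, is invertible, and both it and its inverse have norm at most $C_0$. As $L$ is arbitrary, $G$ and the formal series $1/G$ are multipliers of the Hardy space $H^2$ of norm at most $C_0$. Therefore
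\[
1/C_0\leq|g(p+\zeta a)|\leq C_0,\qquad|\zeta|<1 .
\]

It remains to show that these discs contain every non-real $z\in\Omega$, since such points are dense. Let $\rho_0=\max_i|y_i|/|z_i|\in(0,1)$, attained at $i=1$, say. For $\rho_0\leq\rho<1$, the equation $|z_i-p_i|=\rho p_i$ has the positive roots
\[
p_i^\pm(\rho)=\frac{x_i\pm\sqrt{\rho^2|z_i|^2-y_i^2}}{1-\rho^2}.
\]
The continuous functions $\sum_ip_i^-$ and $p_1^++\sum_{i>1}p_i^-$ agree at $\rho_0$. As $\rho\uparrow1$ they tend to $\chi(z)<1$ and to $\infty$, respectively, so one of them takes the value $1$. For the resulting $p$ and $\rho$, the vector $a=(z-p)/\rho$ is admissible and $z=p+\rho a$. Thus $1/C_0\leq|g|\leq C_0$ on $\Omega$, which proves (II).

\subsection{Proof of (III)}

Let $m=2$ and $\alpha=(\frac12,\frac12)$. For a large $\beta>0$, put
\[
w=1+\epsilon\cos(\beta\log\theta_1),\qquad\epsilon=e^{-\pi\beta/2}.
\]
On $\Omega$ we have $|\arg z_1|<\pi/2$, so $|w-1|\leq\epsilon\cosh(\pi\beta/2)<1$. Hence $w\in\A^0$ and $\inf_\Omega|w|>0$. Suppose that $\X$ is stable, so that $S$ is bounded.

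From now on $j$ is a scalar. The space $H_k$ is spanned by the Chebyshev polynomial
\[
T_k=\sum_j(-1)^j\binom{2k}{2j}\theta_1^j\theta_2^{k-j},
\]
which equals $\cos2k\phi$ at $\theta_1=\sin^2\phi$. For $k\geq1$, $\|T_k\|^2=\frac12$. Define
\[
\gamma_\pm(j)=\frac{\Gamma(j+\frac12\pm\ii\beta)}{\Gamma(j+\frac12)},\qquad\mu(\lambda,j)=1+\frac\epsilon2\big(\lambda^{-\ii\beta}\gamma_+(j)+\lambda^{\ii\beta}\gamma_-(j)\big).
\]
For fixed $j\in\mathbb N$ we have $\mu(\lambda,j)\geq1-\epsilon$, and the Beta integral gives $w_{(j,k-j)}=\mu(k,j)+o(1)$ as $k\to\infty$. Let $\Lambda_jf$ be the coefficient of $\theta_1^j$ in $f(\theta_1,1-\theta_1)$, multiplied by $(2j)!/(-4)^j$. The terms of index less than $j$ in $T_k$ or $ST_k$ contribute $O(k^{2j-1})$ to it, so
\[
\Lambda_jT_k=k^{2j}(1+o(1)),\qquad\Lambda_jST_k=k^{2j}\big(1/\mu(k,j)+o(1)\big).
\]

For a finite sum $\Lambda=\sum_jh_jn^{-2j}\Lambda_j$, viewed as a functional on $\PP_n$, we have $\|\Lambda S\|^2\leq\|S\|^2\|\Lambda\|^2$. Compute both sides in the orthogonal basis $(T_k)$, divide by $2n$, and let $n\to\infty$ along a sequence with $n^{\ii\beta}\to1$. The Riemann sums converge, and we obtain
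\[
\int_0^1\Big|\sum_j\frac{h_j\lambda^{2j}}{\mu(\lambda,j)}\Big|^2d\lambda\leq\|S\|^2\int_0^1\Big|\sum_jh_j\lambda^{2j}\Big|^2d\lambda .
\]
Thus there is a bounded operator $B$ on $L^2(0,1)$ with $B\lambda^{2j}=\lambda^{2j}/\mu(\lambda,j)$ for $j\in\mathbb N$.

The $L^2$-valued function $j\mapsto\mu(\cdot,j)B\lambda^{2j}-\lambda^{2j}$ is holomorphic on $\re j>-\frac14$. It is bounded on $\re j\geq0$, by Stirling's formula, and it vanishes on $\mathbb N$. These zeros violate the Blaschke condition, so the function vanishes identically. Consequently $\lambda^{2j}/\mu(\lambda,j)$ is square integrable whenever $\re j>-\frac14$, and the smooth function $\mu(\cdot,j)$ has no zero in $(0,1)$.

The loop $\zeta\mapsto1+\frac\epsilon2(\zeta\gamma_+(j)+\bar\zeta\gamma_-(j))$, $|\zeta|=1$, therefore avoids $0$ for all such $j$. Its winding number is constant, and it is $0$ at $j=0$. At $j=-\frac16-\ii\beta$, however, Stirling's formula gives, as $\beta\to\infty$,
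\[
\epsilon|\gamma_+(j)|=\frac{\epsilon\,\Gamma(\frac13)}{|\Gamma(\frac13-\ii\beta)|}\asymp\beta^{1/6},\qquad|\gamma_-(j)|=\frac{|\Gamma(\frac13-2\ii\beta)|}{|\Gamma(\frac13-\ii\beta)|}\to0 .
\]
For large $\beta$ the winding number there is $1$. This contradiction proves (III), and with it Theorem \ref{t:main}.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berti, P., Dreassi, E., Leisen, F., Pratelli, L. and Rigo, P. [2023]. Kernel based Dirichlet sequences. \textit{Bernoulli} {\bf 29}. arXiv:2106.00114.
\item Carlson, B.C. [1977]. \textit{Special Functions of Applied Mathematics}. Academic Press.
\item Chastaing, G., Gamboa, F. and Prieur, C. [2012]. Generalized Hoeffding--Sobol decomposition for dependent variables -- application to sensitivity analysis. \textit{Electron. J. Stat.} {\bf 6}.
\item Cifarelli, D.M. and Regazzini, E. [1990]. Distribution functions of means of a Dirichlet process. \textit{Ann. Statist.} {\bf 18}.
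\item Combes, J.-M. and Thomas, L. [1973]. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \textit{Comm. Math. Phys.} {\bf 34}.
\item Dunkl, C.F. and Xu, Y. [2014]. \textit{Orthogonal Polynomials of Several Variables}, 2nd ed. Cambridge University Press.
\item El-Dakkak, O. and Peccati, G. [2008]. Hoeffding decompositions and urn sequences. \textit{Ann. Probab.} {\bf 36}.
\item El-Dakkak, O., Peccati, G. and Pr\"unster, I. [2014]. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. \textit{J. Multivariate Anal.} {\bf 131}. arXiv:1205.5138.
\item Ferrere, B., Bousquet, N., Gamboa, F. and Loubes, J.-M. [2026]. A structural characterization of generalized functional ANOVA. arXiv:2605.18422.
\item Gur, T., Lifshitz, N. and Liu, S. [2021]. Hypercontractivity on high dimensional expanders: approximate Efron--Stein decompositions for $\varepsilon$-product spaces. arXiv:2111.09375.
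\item Hill, B.M., Lane, D. and Sudderth, W. [1987]. Exchangeable urn processes. \textit{Ann. Probab.} {\bf 15}.
\item Hoeffding, W. [1948]. A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} {\bf 19}.
\item Il Idrissi, M., Bousquet, N., Gamboa, F., Iooss, B. and Loubes, J.-M. [2023]. Hoeffding decomposition of black-box models with dependent inputs. arXiv:2310.06567.
\item Peccati, G. [2004]. Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations. \textit{Ann. Probab.} {\bf 32}.
\item Range, R.M. [1986]. \textit{Holomorphic Functions and Integral Representations in Several Complex Variables}. Springer.
\item Sariev, H. and Savov, M. [2024]. Characterization of exchangeable measure-valued P\'olya urn sequences. \textit{Electron. J. Probab.} {\bf 29}. arXiv:2305.10083.
\item Stone, C.J. [1994]. The use of polynomial splines and their tensor products in multivariate function estimation. \textit{Ann. Statist.} {\bf 22}.
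\end{list}}

\end{document}
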